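\documentclass[leqno, 12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\addtocounter{section}{-1}

\newcommand{\on}{\operatorname}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\bF}{\overline{F}{}}
\newcommand{\bX}{\overline{X}}
\newcommand{\MHS}{\on{MHS}}
\newcommand{\VMHS}{\on{VMHS}}
\newcommand{\Dsm}{D^b_{\rm sm}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Path}{\on{Path}}
\newcommand{\Ree}{\on{Re}}
\newcommand{\Ad}{\on{Ad}}
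\newcommand{\res}{\on{res}}
\newcommand{\pf}{\noindent {\sl Proof: }}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\title{Real mixed Hodge structures over a smooth variety.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $X$ be a smooth connected algebraic variety over $\CC$. We write $\VMHS(X)$ for the category of admissible graded-polarizable variations of real mixed Hodge structure on $X$. As in \cite{Sa}, local monodromy at infinity is always quasi-unipotent. A variation is {\em split} if it is a direct sum of pure ones. In Saito's derived category of real mixed Hodge modules, let $\Dsm(X)$ be the full subcategory of complexes whose cohomology objects are variations. Already for $X={\mathbb P}^1$, it differs from the derived category of $\VMHS(X)$.

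When $X$ is a point, Kapranov \cite{K} identified $\VMHS(X)$ with the category of $\CC^*$-equivariant connections, flat or not, on the real plane $\CC$. Goncharov \cite{G} described variations on a complex manifold by connections on its product with a line. His description has no condition at infinity, so it does not single out the admissible variations. He also conjectured that a DG version of it describes $\Dsm(X)$. In this paper we extend Kapranov's theorem to $\Dsm(X)$ for every $X$, proper or not. The proper case gives Goncharov's conjecture.

\vskip .3cm

Let $E_0$ be a smooth real vector bundle on $X$ with a fiberwise action of the real algebraic group $\CC^*$, that is, with a Hodge bigrading. Its pullback $E$ to $X\times\CC$ is equivariant, the coordinate $t$ having type $(1,0)$. All data on $X\times \CC$ will be smooth along $X$ and polynomial in $t,\bar t$. An {\em equivariant twistor connection} consists of an invariant connection $\nabla$ in $E$ and a $(1,0)$-form $\theta$ along $X$ with values in $\End E_\CC$, of type $(-1,1)$ under $\CC^*$, such that
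\be\label{flat}
\nabla+\frac{\bar v}{v}\,\theta+\frac{v}{\bar v}\,\bar\theta
\quad\text{is flat on}\quad X\times\{\Ree(vt)=c\}
\ee
for all $v\in\CC^*$, $c\in\RR$. For $X$ a point this condition is empty. It makes $E_0$ a direct sum of variations of Hodge structure, which we require to be polarizable and quasi-unipotent.

Identify $E$ with the pullback of $E_0$ anew, by parallel transport along the rays of $\CC$. In this {\em radial gauge} write $\nabla=\nabla_0+\alpha$ and $\theta=\theta_0+\beta$, where $\nabla_0,\theta_0$ come from $t=0$. Choose a smooth compactification $\bX$ whose boundary $D=\bigcup D_j$ has simple normal crossings. Let $y_j=-\log\|1_{D_j}\|^2\geq 1$ for Hermitian metrics on ${\mathcal O}(D_j)$, let $g_0$ be a Hermitian metric on $\bX$, and put
\be\label{metric}
\rho=1+\sum y_j,\qquad r=\rho^{1/2},\qquad g=g_0+\sum\frac{|\partial y_j|^2}{y_j}.
\ee
We write $f\lesssim\mu$ if $f=O(\mu\rho^\varepsilon)$ for every $\varepsilon>0$. The connection is {\em tame} if the coefficients of $\alpha,\beta$ are moderate (Subsection \ref{tame-sub}), and
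$$|\alpha|,\ |\beta|\ \lesssim\ 1\quad\text{on the tube}\quad 0<|t|\leq 1/r .$$
Here we use the Hodge metric of $E_0$ and the metric $|t|^2g+|dt/t|^2$ on the tube. Tame connections form a tensor category $\Bun_\nabla(X\times\CC;\CC^*)$. Allowing graded bundles and forms of all degrees, we get the DG category $\Bun^\bullet_\nabla(X\times\CC;\CC^*)$ of tame {\em superconnections}, see Definition \ref{super}.

\begin{thm}\label{main}
For every smooth variety $X$ there is an equivalence of triangulated categories
$$h: H^0\bigl(\Bun^\bullet_\nabla(X\times\CC;\CC^*)\bigr)\lra\Dsm(X)$$
such that:

(a) $h$ restricts to an equivalence of abelian tensor categories
$$\Bun_\nabla(X\times\CC;\CC^*)\lra\VMHS(X).$$

(b) If $V=h(E,\nabla,\theta)$, then $\gr^W V=E_0$ and
$$V_x=H^0_\nabla\bigl(\{x\}\times\{\Ree(t)=-1/2\},E\bigr).$$
The same rule attaches a variation to any equivariant twistor connection. This variation is admissible if and only if the connection is tame.

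(c) $V$ is split if and only if $\alpha=\beta=0$.

(d) The absolute Hodge cohomology $R\Hom_{\Dsm(X)}(\RR(0),V)$ is computed by the de Rham complex of tame invariant twistor forms with values in $E$.
\end{thm}

\begin{thm}\label{gonch}
If $X$ is proper, then the twisted complexes of split variations over Goncharov's Hodge complex form a DG enhancement of $\Dsm(X)$.
\end{thm}

\begin{rems}
(a) For $X$ a point, Theorem \ref{main} is the main theorem of \cite{K}. For $X$ proper, its part (a) is Goncharov's theorem. His conjecture (\cite{G}, Introduction) is phrased in terms of comodules over the bar construction of the Hodge complex. Theorem \ref{gonch} is its Koszul dual form. Mixed Tate variations were related to twisted complexes over the Deligne complex by Terasoma \cite{Te}.

(b) For open $X$ a growth condition is unavoidable. Every harmonic function on ${\mathbb A}^1$ defines an extension of $\RR(0)$ by $\RR(1)$, and only the constants define admissible ones. On a punctured disc, with $\gr^W V$ constant, Kaplan and Pearlstein \cite{KP} characterized admissibility by the boundary behavior of the Deligne splitting. Part (b) of Theorem \ref{main} allows any dimension and any degeneration of $\gr^WV$.

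(c) We do not treat Hodge modules with singularities inside $X$, and we assert compatibility with tensor products only for the abelian categories.
\end{rems}

Both theorems are proved in \S\ref{construction}, assuming two analytic statements which are classical for proper $X$. The first, an estimate for the Deligne splitting, is proved in \S\ref{splitting-section} by the rescaling method of \cite{CKS}\cite{KNU}\cite{BP}. The second computes the cohomology of tame forms and is proved in \S\ref{cohomology-section}. Its ancestors are Zucker's theorem for curves \cite{Zu} and the smooth logarithmic complex of Burgos \cite{Bu} for constant coefficients. Moderate growth and constant terms are used as in the theory of automorphic forms, cf.\ \cite{Fr}.

\numberwithin{equation}{subsection}

\section{Construction of the equivalence.}\label{construction}

\subsection{Tame forms.}\label{tame-sub}

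Let $n=\dim X$. Near a point of $\bX$ take coordinates $q_1,\dots,q_n$ with $D=\{q_1\cdots q_k=0\}$, and write $q_j=\exp(2\pi\ii z_j)$, $z_j=x_j+\ii y_j$ for $j\leq k$. Up to a constant factor and a smooth summand, this $y_j$ is the global one. The {\em Poincar\'e fields} are $y_j\partial/\partial x_j$, $y_j\partial/\partial y_j$ and the real coordinate fields of $q_{k+1},\dots,q_n$. A function is {\em moderate} if, for one $N$, it and all its iterated derivatives along these fields are $O(\rho^N)$.

For $V\in\VMHS(X)$, let $A(V)$ be the complex of $V_\CC$-valued forms on $X$ having moderate coefficients with respect to $dz_j$, $dq_l$ ($l>k$), their conjugates, and frames of Deligne's extension of $V$. It has a conjugation and the usual Hodge filtration $F$. These notions, and the order of magnitude of $\rho$ and $g$, are unaffected by extracting roots of $q_1,\dots,q_k$. In local arguments we therefore pass to such a cover, where the monodromy is unipotent, and take invariants afterwards.

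Let $V_\CC=\bigoplus I^{p,q}$ be Deligne's bigrading, and let $Y$ act by $p+q$ on $I^{p,q}$. This identifies $V_\CC$ with $\gr^WV_\CC$ as a smooth bundle, compatibly with $F$, morphisms and tensor products. Denote by $|\cdot|$ the Hodge norm in a pure variation, and put
$$\|v\|^2=\sum_w\rho^w|v_w|^2,\qquad v_w\in\gr^W_wV_\CC.$$
Forms are measured with the metric $g$.

\begin{Defi}
A form $\omega\in A^i(V)$ is {\em $m$-bounded} if it takes values in $W_{m-i}V$ and $\|\omega\|\lesssim r^{m-i}$. The subcomplex $W_mA(V)$ consists of the $\omega$ such that $\omega$ and $d\omega$ are $m$-bounded.
\end{Defi}

\begin{thm}\label{splitting}
The projectors onto the $I^{p,q}$ are moderate. Complex conjugation in $V_\CC$ is bounded for $\|\cdot\|$, and $\|dY\|=O(r^{-1})$.
\end{thm}

The filtration $W$ on $A(V)$ is multiplicative, and by the theorem it is real. The theorem also says that the connection of $V$ differs from that of $\gr^WV$ by a $0$-bounded $1$-form. Hence $F^pW_mA(V)=F^pW_mA(\gr^WV)$ as graded spaces, so that
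\be\label{exact}
V\mapsto F^pW_mA(V)\quad\text{is an exact functor.}
\ee

If $U\subset X$ is open and $\overline U\to\bX$ is a morphism of compactifications, then restriction preserves $W_mA$. Indeed, $dz_j$ pulls back to $\sum a_{jl}dz'_l$ plus a smooth form, with $a_{jl}\geq0$, and $y_j$ is comparable to $1+\sum a_{jl}y'_l$. So moderate forms remain moderate, their Hodge norms grow at most by a constant factor, and $\rho\leq C\rho'$. This suffices, because a nonzero component $\omega_w$ is bounded by a nonnegative power $r^{m-i-w}$.

By a {\em mixed Hodge complex} we mean, as in \cite{B1}, a complex $K$ with a conjugation, a real exhaustive filtration $W$ and a finite filtration $F$, such that each $H^i(K)$ is a mixed Hodge structure and all the maps $H^i(F^pW_mK)\to F^pW_mH^i(K)$ are bijective. The functors $F^pW_m$ are exact on mixed Hodge structures. Consequently, in a short exact sequence which is exact on all $F^pW_m$, if two terms are mixed Hodge complexes then so is the third. Also, a quasi-isomorphism of mixed Hodge complexes is one on each $F^pW_m$.

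If $H$ is pure of weight $w$, we call a space $B$ of $H$-valued forms {\em positive} if
$$B=\sum_p F^pB\cap\bF^{w-p}B.$$
For $0$-forms this means that $B$ is closed under taking Hodge components.

\begin{thm}\label{cohomology}
(a) For $V\in\VMHS(X)$, the complex $A(V)$ is a mixed Hodge complex with cohomology $H^\bullet(X,V_\CC)$.

(b) For pure $H$, every $W_mA^i(H)$ is positive.
\end{thm}

The structure on $H^0$ is the usual one, since the flat sections form a constant subvariation. Theorem \ref{splitting} will be proved in \S\ref{splitting-section} and Theorem \ref{cohomology} in \S\ref{cohomology-section}.

\subsection{The Radon-Penrose transform of superconnections.}

Let $H$ be pure of weight $w$. Give an $(i,j)$-form with values in $H^{p,q}$ the type $(p+i,q+j)$. The flat connection is $d=d'+d''$, where $d'=\partial+\bar\theta$ has type $(1,0)$ and $d''=\bar\partial+\theta$ has type $(0,1)$. Adjoin variables $t_1=t$, $t_2=\bar t$, $v_1$, $v_2$ of degree $0$ and types $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, and an odd variable $\zeta$ of degree $1$ and type $(1,1)$. Conjugation exchanges the indices and changes the sign of $\zeta$.

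An {\em invariant twistor form} of degree $i$ is a polynomial in these variables, with $H$-valued forms as coefficients, which has type $(0,0)$ and degree $i$, and is homogeneous of degree $i$ in $v_1,v_2$. Such forms make a complex with the differential
$$\dd=v_1d'+v_2d''+\zeta\Bigl(v_2\frac{\partial}{\partial t_1}-v_1\frac{\partial}{\partial t_2}\Bigr).$$
Thus $dt_1=v_2\zeta$ and $dt_2=-v_1\zeta$. Fix $v$ and divide the $(i,j)$-forms on $X$ by $v_1^iv_2^j$. Then $\dd$ becomes the de Rham differential of $\partial+\bar\partial+(v_2/v_1)\theta+(v_1/v_2)\bar\theta$ on $X\times\{v_1t_1+v_2t_2={\rm const}\}$.

Taking $v_1=v_2=1$, we restrict twistor forms to $X\times\ell$, where $\ell$ is the line $t_1+t_2=-1$. Let $\Omega^\bullet(\ell)$ be its polynomial de Rham complex. A twistor form is {\em tame} if its restriction lies in $B\otimes\Omega^\bullet(\ell)$, where $B=W_0A(H)$. Let $\Tc(H)$ be the complex of real tame forms. The powers of $v_1,v_2$ can be read off from the types, so restriction is injective, and it gives
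\be\label{T-explicit}
\Tc(H)_\CC=\bigoplus_{a+b=-w}B_{a,b}\,t_1^at_2^b\ \oplus\bigoplus_{a+b=-w-1}B_{a+1,b+1}\,t_1^at_2^b\,dt_1 ,
\ee
where $a,b\geq0$ and $B_{a,b}=F^{-a}B\cap\bF^{-b}B$. We extend $\Tc$ additively to split variations. They form a DG category, with the complexes of morphisms $\Tc(H^\vee\otimes H')$.

\begin{Defi}\label{super}
$\Bun^\bullet_\nabla(X\times\CC;\CC^*)$ is the DG category of twisted complexes \cite{BK} over this category. An object is a finite graded split variation $E_0^\bullet$ with an element $\Omega\in\Tc(\End E_0^\bullet)$ of total degree $1$ such that $(\dd+\Omega)^2=0$.
\end{Defi}

Such an $\Omega$ is automatically strictly triangular. Indeed, $\Tc(H)$ vanishes for $w>0$ and lies in degree $0$ for $w=0$.

An equivariant twistor connection gives the form
$$\Omega=v_1(\alpha^{1,0}+\bar\beta)+v_2(\alpha^{0,1}+\beta)+\alpha_1dt_1+\alpha_2dt_2,$$
where $\alpha^{1,0},\alpha^{0,1}$ are the components of $\alpha$ along $X$. Condition \eqref{flat} says that $\dd\Omega=-\Omega^2$. Tameness of the connection says that the coefficients of $\Omega$ are $0$-bounded, and the equation then bounds the differentials of the coefficients of $\Omega|_{X\times\ell}$. So tame connections are exactly the superconnections concentrated in degree $0$ for which $t_1\alpha_1+t_2\alpha_2=0$. A morphism of connections in radial gauge does not depend on $t$, so it is tame.

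For a complex $B$ with a conjugation and a filtration $F$, put
$$\Path(B)=\bigl\{\omega\in B\otimes\Omega^\bullet(\ell):\ \omega=\overline\omega,\ \ \omega|_{t_1=0}\in F^0B\bigr\}.$$
Its complexification is defined by $\omega|_{t_1=0}\in F^0$, $\omega|_{t_2=0}\in\bF^0$. It is a multiplicative model of $\on{Cone}(F^0B\oplus\bF^0B\to B)[-1]$. The next lemma takes the place of the Radon-Penrose transform of \cite{K}.

\begin{lem}\label{radon}
The inclusion $\Tc(H)\subset\Path(W_0A(H))$ is a quasi-isomorphism.
\end{lem}

\pf Both sides vanish for $w>0$, so let $w\leq0$. Filtering by the degree along $X$, we may replace $B$ by one space $B^i$ with zero differential. Two finite filtrations split simultaneously, so we may take $B^i$ one-dimensional, of type $(p,q)$. By Theorem \ref{cohomology}(b), $p+q\geq w$.

Put $a=\max(-p,0)$, $b=\max(-q,0)$. By \eqref{T-explicit}, the subcomplex consists of the polynomials on $\ell$ of degree $\leq-w$ divisible by $t_1^at_2^b$, and of the forms $f\,dt_1$ with $\deg f<-w$ and $f$ divisible by $t_1^{\max(a-1,0)}t_2^{\max(b-1,0)}$. If $a=b=0$, the cohomology of both complexes consists of the constants. If exactly one of $a,b$ is zero, both are acyclic. If $a,b>0$, then $a+b\leq -w$, and both differentials are injective with one-dimensional cokernel. Both cokernels are generated by $t_1^{a-1}t_2^{b-1}dt_1$, whose integral from $t_1=0$ to $t_2=0$ is nonzero. \qed

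\subsection{Hodge modules in the Zariski topology.}\label{zariski-sub}

We use the following results of Saito \cite{Sa}. The smooth mixed Hodge modules are the admissible variations. The derived categories have the functors $f^*$, $f_*$, $\otimes$ with the usual adjunctions, compatibly with the forgetful functor to sheaves. In particular, the complexes of morphisms satisfy Mayer-Vietoris for Zariski coverings. As $\Ext^2_{\MHS}=0$, there are natural exact sequences
\be\label{absolute}
\begin{split}
0\to\Ext^1_{\MHS}(\RR(0),H^{i-1}(U,V))&\to\Hom(\RR(0),V[i])\\
&\to\Hom_{\MHS}(\RR(0),H^i(U,V))\to0.
\end{split}
\ee

The proof of the next lemma follows Beilinson \cite{B2} and Nori \cite{No}.

\begin{lem}\label{efface}
Let $V\in\VMHS(U)$, $x\in U$, $i>0$. There are a Zariski neighborhood $U'$ of $x$ and an embedding $V|_{U'}\subset V'$ in $\VMHS(U')$ such that $H^i(U,V)\to H^i(U',V')$ is zero.
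\end{lem}

\pf We use induction on the dimension. By Artin (\cite{SGA}, XI.3.3), we may assume given $f:U\to S$ with $S$ smooth, where $U$ is the complement of a nonempty finite \'etale multisection in a smooth projective family of connected curves. After shrinking $S$ around $f(x)$, a general hypersurface section gives a nonempty $T\subset U$ which is finite \'etale over $S$.

The cohomology of a fiber relative to $T$ lies in degree $1$. So the homotopy fiber of $f_*V\to(f|_T)_*(V|_T)$ is $Q[-1]$ with $Q\in\VMHS(S)$, and $Q\to R^1f_*V$ is onto. The adjoint morphism $f^*Q[-1]\to V$ defines an extension $0\to V\to V_1\to f^*Q\to0$. The composite $Q[-1]\to f_*V\to f_*V_1$ vanishes, hence so does $R^1f_*V\to R^1f_*V_1$. By the Leray sequence, the image of $H^i(U,V)$ in $H^i(U,V_1)$ comes from $H^i(S,Q_0)$, where $Q_0=R^0f_*V_1$. Shrink $S$ and choose $Q_0\subset Q_1$ killing this group. Take for $V'$ the pushout of $V_1$ along $f^*Q_0\to f^*Q_1$. \qed

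\vskip .2cm

Let $\Dc(U)$ be the DG quotient \cite{Dr} of the bounded complexes over $\VMHS(U)$ by the acyclic ones. Define a DG category $\Gc(X)$ whose objects are the admissible variations on $X$. Its complex of morphisms from $V'$ to $V$ is the Godement complex of the Zariski presheaf $U\mapsto\Hom_{\Dc(U)}(V',V)$, with the Alexander-Whitney product.

\begin{prop}\label{unique}
Let $U\mapsto\Cc(U)$ be a Zariski presheaf of DG categories on $X$, with natural functors $\VMHS(U)\to Z^0\Cc(U)$ bijective on objects. Assume that:

(i) Short exact sequences of variations give contractible twisted complexes.

(ii) $H^\bullet\Hom_\Cc(V',V)=H^\bullet\Hom_\Cc(\RR(0),V'^\vee\otimes V)$ naturally. There are natural sequences \eqref{absolute} for $\Cc$, for some functorial mixed Hodge structures on the $H^i(U,V)$ which are the usual ones for $i=0$.

(iii) The complexes of morphisms satisfy Mayer-Vietoris.

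Then $\Cc(X)$ is quasi-equivalent to $\Gc(X)$, compatibly with the functors from $\VMHS(X)$.
\end{prop}

\pf Let $\Cc'(U)$ be obtained from the twisted complexes over $\Cc(U)$ by freely adjoining a contraction of each acyclic complex of variations. We get DG functors
\be\label{zigzag}
\Dc(U)\lra\Cc'(U)\longleftarrow\Cc(U)
\ee
commuting with restriction. By (i) and \cite{Dr}, the second is a quasi-isomorphism on morphisms.

We claim that a class in $H^i\Hom_{\Cc(U)}(\RR(0),V)$, $i>0$, is killed near any point by an embedding of $V$. By Lemma \ref{efface} we can kill its image in the last term of \eqref{absolute}. For $i\geq2$ the lemma then kills the first term too. For $i=1$, an element of the first term is killed by an embedding of $H^0(U,V)$ into a mixed Hodge structure, and we push $V$ out along this embedding.

So, on the stalks at any point, the first arrow of \eqref{zigzag} gives a morphism of effaceable $\delta$-functors which is bijective in degree $0$. It is therefore bijective in all degrees, and induces a quasi-isomorphism of Godement complexes. By (iii) and \cite{BG}, the morphisms in $\Cc(X)$ map quasi-isomorphically to their Godement complex. \qed

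\vskip .2cm

In particular, the proposition applies to the variations inside the DG derived category of mixed Hodge modules. Thus the twisted complexes over $\Gc(X)$ enhance $\Dsm(X)$. As \eqref{zigzag} is natural in $\Cc$, this identification commutes with the forgetful functors to sheaves. Note that this subsection does not use Theorems \ref{splitting} and \ref{cohomology}.

\subsection{Proof of Theorem \ref{main}.}

Let $\Pc(U)$ be the DG category of admissible variations on $U$ with
$$\Hom_{\Pc(U)}(V',V)=\Path\bigl(W_0A(V'^\vee\otimes V)\bigr).$$
To obtain a presheaf, we take the union over all compactifications of $U$. By Theorem \ref{cohomology}(a), a single compactification gives a quasi-isomorphic complex.

Condition (i) of Proposition \ref{unique} follows from \eqref{exact}. For a mixed Hodge structure $Q$, the complex $\Path(W_0Q_\CC)$ computes $\Ext^\bullet_{\MHS}(\RR(0),Q)$, see \cite{B1}. So Theorem \ref{cohomology}(a) gives (ii). The total complex of a Mayer-Vietoris square of the $A(V)$ is an acyclic mixed Hodge complex, which gives (iii). Hence the twisted complexes over $\Pc(X)$ enhance $\Dsm(X)$. They are generated by the pure variations, and Lemma \ref{radon} now gives the equivalence $h$. Part (d), for the complex $(\Tc(E_0),\dd+\Omega)$, is a case of its full faithfulness.

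\vskip .2cm

The superconnections concentrated in degree $0$ are iterated extensions of pure objects, and they are closed under extensions. So they correspond under $h$ to $\VMHS(X)$. Between them there are no morphisms of negative degree, so homotopy classes of morphisms are actual morphisms. Each of them can be put in radial gauge. Indeed, by Theorem \ref{cohomology}(b) for $i=0$, the coefficients of $\alpha_1$ and $\alpha_2$ lie in the algebra $W_0A^0(\End E_0)$. The transport along rays and its inverse are finite sums of iterated integrals of $t_1\alpha_1+t_2\alpha_2$, so they lie in $\Tc^0(\End E_0)$. This gives the equivalence in (a).

Given any equivariant twistor connection, let $V(E)$ be the bundle of sections of $E$ covariantly constant along $\ell$. It is a real local system by \eqref{flat}. The form $\Omega$ strictly lowers the weight, so $V(E)$ has a filtration $W$ with quotients $E_0$. Define $F$ by evaluation at the point $t_1=0$ of $\ell$. There $\Omega$ lies in $F^0$, so $F$ is holomorphic and horizontal, and $V(E)$ is a variation.

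If $E$ is tame and $V=h(E)$, then $V$ is naturally isomorphic to $(E_0,\Omega)$ as a twisted complex over $\Pc(X)$. Such an isomorphism is a real flat isomorphism on $X\times\ell$ which respects $W$, and respects $F$ at $t_1=0$. Therefore $h(E)\simeq V(E)$. This proves the formulas in (b). It also completes (a), as $E\mapsto V(E)$ is a tensor functor. Part (c) follows, since an isomorphism in radial gauge is independent of $t$.

Finally, let $V(E)$ be admissible, with $E$ not assumed tame. Choose a tame $E'$ and an isomorphism $f:V(E')\to V(E)$. By (a) for a point, $f_x$ comes from an isomorphism of connections on $\{x\}\times\CC$. In radial gauge it is the constant map $\gr^Wf_x$. Hence $\gr^Wf$ identifies the two flat connections on $X\times\ell$. Since $\Omega$ is determined by its restriction to $X\times\ell$, we get $E\simeq E'$. \qed

\subsection{The Hodge complex and the proof of Theorem \ref{gonch}.}

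Let $X$ be proper and $H$ pure of weight $w$. Then $W_0A(H)$ is the truncation $\tau_{\leq-w}$ of the smooth de Rham complex. For $\varphi$ of type $(-a-1,-b-1)$, $a,b\geq0$, consider the form
$$\gamma(\varphi)=(-t_1)^a(-t_2)^b\bigl(t_1d''\varphi-t_2d'\varphi+(a+b+1)\,dt_1\wedge\varphi\bigr)$$
on $X\times\ell$. Let $C(H)$ be the real part of the span of all $\gamma(\varphi)$ and of the closed forms of type $(0,0)$. Up to normalization, $\gamma$ is the twistor transform of \cite{G}, and $C(H)$ is the isomorphic image of the Hodge complex. It is closed under products \cite{G}. Using $t_1+t_2=-1$, one finds
\be\label{hodge-d}
d\gamma(\varphi)=-\frac{a\,\gamma(d'\varphi)+b\,\gamma(d''\varphi)}{a+b}\quad (a+b>0),
\ee
and $d\gamma(\varphi)=-d'd''\varphi$ for $a=b=0$.

It suffices to show that $C(H)\subset\Path(\tau_{\leq-w}A(H))$ is a quasi-isomorphism. After complexification both sides are additive in the double complex $A(H)$. The Hodge spectral sequence degenerates and $H^i(X,H)$ is pure of weight $w+i$. So, by \cite{DGMS}, \S5, this double complex is a direct sum of one-dimensional complexes and of squares $\langle\varphi,d'\varphi,d''\varphi,d'd''\varphi\rangle$.

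Take a one-dimensional summand of type $(p,q)$. On both sides it contributes a constant if $p=q=0$, the class of $t_1^{-p-1}t_2^{-q-1}dt_1$ if $p,q<0$, and no cohomology otherwise. For a square, the truncation is acyclic together with its $F^0$ and $\bF^0$, so $\Path$ is acyclic. Let $(p,q)$ be the type of its generator. Its contribution to $C(H)_\CC$ has dimension $4$ if $\max(p,q)\leq-2$, dimension $2$ if $\max(p,q)=-1$, and is zero otherwise. It is acyclic by the formulas for $d\gamma(\varphi)$. \qed

\section{The Deligne splitting at infinity.}\label{splitting-section}

\subsection{Reminder on admissible variations.}

All statements here are local on $\bX$. Let $N_1,\dots,N_k$ be the logarithms of monodromy, acting on the space of multivalued flat sections. Let $M^l$ be the monodromy filtration of $N_1+\dots+N_l$ relative to $W=M^0$. We use three known facts.

\vskip .2cm

(1) The Hodge filtration is $\exp(\sum z_jN_j)\,\Xi(q)F_0$. Here $(F_0,M^k)$ is a mixed Hodge structure split over $\RR$, the $N_j$ have type $(-1,-1)$ for it, and $\Xi$ is holomorphic on the polydisc, invertible and preserves $W$. On $q_j=0$ it commutes with $N_j$. This is the local normal form of \cite{BP}, \S2, with $\Xi=e^\Gamma e^{\ii\delta}$. The last property is horizontality: on $q_j=0$, the operator $e^{-\Gamma}N_je^\Gamma-N_j$ lies in $F^{-1}$ and has only components of types $(p,q)$ with $p\leq-2$.

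(2) There are commuting real gradings $Y^0,\dots,Y^k$ of $M^0,\dots,M^k$ which preserve $F_0$ and satisfy $[Y^l,N_j]=-2N_j$ for $j\leq l$. The gradings $Y^0,\dots,Y^{l-1}$ are determined functorially by $(W,N_1,\dots,N_l,Y^l)$. This is Deligne's theorem, see \cite{Kat}, \S3.1 and \cite{BP}, \S2.

(3) On the sector $y_1\geq\dots\geq y_k\geq y_{k+1}:=1$ put
$$s_l=(y_{l+1}/y_l)^{1/2},\qquad \tau=\prod_{l=1}^k s_l^{-Y^l},\qquad v'=\tau\exp\bigl(-\textstyle\sum x_jN_j\bigr)v.$$
For $v\in\gr^W_w$, the Hodge norm of $v$ is comparable to $y_1^{-w/2}$ times a fixed norm of $v'$. This is the norm estimate of \cite{CKS}\cite{Ks1}.

\vskip .2cm

Suppose that an operator preserves $W$ and commutes with $N_1,\dots,N_l$. Then it preserves $M^l$. By (2), its component of degree $0$ for $Y^l$ commutes with the algebra ${\mathfrak a}_l$ generated by $N_1,\dots,N_l,Y^0,\dots,Y^l$.

\subsection{Proof of Theorem \ref{splitting}.}

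We work on one sector, in the frame $v'$. There the Hodge filtration and the connection are
\be\label{frame}
\begin{gathered}
\Phi=\exp\bigl(\ii\textstyle\sum N_j(s)\bigr)\,(\Ad(\tau)\Xi)\,F_0,\\
d+\sum N_j(s)\frac{dx_j}{y_j}+\sum Y^l\frac{ds_l}{s_l},
\end{gathered}
\ee
where $N_j(s)=\Ad(\tau)(y_jN_j)$ is a polynomial in $s_1,\dots,s_{j-1}$.

Let $\Xi_l$ be the restriction of $\Xi$ to $q_1=\dots=q_l=0$, with $\Xi_0=\Xi$. The difference $\Xi_l-\Xi_{l+1}$ preserves $M^1,\dots,M^l$, so conjugation by $\tau$ creates negative powers of $s_{l+1},\dots,s_k$ only. It is also divisible by $q_{l+1}$, and $|q_{l+1}|=\exp(-2\pi(s_{l+1}\cdots s_k)^{-2})$. So $\Ad(\tau)\Xi$ and its inverse, with all their derivatives along Poincar\'e fields, extend smoothly to the closed cube $s\in[0,1]^k$.

By (3), the Hodge projectors of $\gr^W\Phi$ are bounded. Hence $\Phi$ and $\overline\Phi$ remain opposite on $\gr^W$ at the boundary of the cube, and $(\Phi,W)$ is a smooth family of mixed Hodge structures on the closed cube. The projectors onto $I^{p,q}$ depend smoothly on $\Phi$. It follows that they are moderate, and that $\|v\|$ is comparable to the fixed norm of $v'$. As the frame is real, conjugation is bounded.

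\vskip .2cm

It remains to estimate $dY$. Let $\xi$ be a Poincar\'e field of index $j$, where the fields of $q_{k+1},\dots,q_n$ get the index $k+1$. The function $dY(\xi)$ is smooth on the cube. We claim that it vanishes on each face $s_l=0$ with $l<j$. Granting this, it is $O(s_1\cdots s_{j-1})=O((y_j/y_1)^{1/2})$. The fields $y_j^{-1/2}\xi$ form a frame comparable to a $g$-orthonormal one, so $\|dY\|=O(y_1^{-1/2})$, as required.

It is enough to prove the claim where all the other $s_i$ are positive. There
$$\Phi=e^{\ii N'}\Phi_l,\qquad N'=\sum_{i\leq l}N_i(s)\in{\mathfrak a}_l,$$
and $\Phi_l$ is obtained from $F_0$ by an operator commuting with ${\mathfrak a}_l$. Up to a real automorphism, $\Phi_l$ is the limit Hodge filtration on $\gr^{M^l}$ at a point of the stratum $q_1=\dots=q_l=0$. So it is pure of weight $m$ on the $m$-eigenspace of $Y^l$. For the resulting bigrading $V^{p,q}$, the generators of ${\mathfrak a}_l$ have types $(0,0)$ and $(-1,-1)$. Hence each $V_e=\bigoplus_{p-q=e}V^{p,q}$ is an ${\mathfrak a}_l$-submodule.

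Let $G_1^p$ and $G_2^q$ be the sums of the eigenspaces of $Y^l$ with eigenvalues $\geq2p$ and $\geq2q-1$ respectively. On $V_e$, the filtrations $\Phi_l$, $\overline\Phi_l$ are shifts of $G_1$, $G_2$ by opposite integers. Such shifts do not change Deligne's grading of $W$. So $Y$ is also Deligne's grading of the triple
$$\bigl(W,\ e^{\ii N'}G_1,\ e^{-\ii N'}G_2\bigr).$$
It therefore depends only on $s_1,\dots,s_{l-1}$, and commutes with the centralizer of ${\mathfrak a}_l$. Now $\xi$ annihilates $s_1,\dots,s_{l-1}$. By \eqref{frame}, the connection matrix along $\xi$ is $N_j(s)$, $(Y^{j-1}-Y^j)/2$ or $0$, and on our face it centralizes ${\mathfrak a}_l$. Thus $dY(\xi)=0$. \qed

\subsection{Comparison with a stratum.}\label{stratum-sub}

For a nonempty set $J$ of boundary components, let $Z$ be the open stratum of $D_J=\bigcap_{j\in J}D_j$. Its compactification $D_J$ defines $\rho_Z$, $r_Z$ and $g_Z$. Put $\sigma=\sigma_J=(\sum_{j\in J}y_j^{-1})^{-1}$. We write
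$$f\lesssim_\sigma\mu\quad\text{if}\quad f\lesssim\mu\,(\rho/\sigma)^N\ \text{for some }N.$$

Let $V_J$ be the restriction to $Z$ of Deligne's extension of $V$. In the quasi-unipotent case we keep only the part where the residues along $J$ are nilpotent. In each chart, $V_J$ with its relative monodromy filtration $M$ is an admissible variation, and the $N_j$, $j\in J$, are morphisms $V_J\to V_J(-1)$. The quotients $P_l=\gr^M_lV_J$ are polarizable variations on the whole of $Z$, see \cite{Ks2}.

The real structure of $V_J$ depends on the lengths of the chosen normal vectors. Unit normal vectors give a global real structure, and so a global Deligne splitting $\psi:P=\bigoplus P_l\to V_J$. It differs from the splitting of a chart by $\exp(\ii\sum_J\varphi_jN_j)$, with $\varphi_j$ smooth on $D_J$. In a chart, we pull $P$ back by the coordinate projection and regard $\psi$ as a map to $V_\CC$, using the frame $\exp(\sum z_jN_j)v$. We give $P$ the norm $\|v\|=\sum\sigma^{l/2}|v_l|$.

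\begin{prop}\label{stratum}
We have $\|\psi\|,\|\psi^{-1}\|\lesssim_\sigma1$. Moreover $\psi^{-1}\circ d\circ\psi=d_P+\Theta$, where $d_P$ is the connection of $P$, and $\Theta$ strictly lowers $l$ and satisfies $\|\Theta\|\lesssim_\sigma r^{-1}$.
\end{prop}

\pf The $N_j$, $j\in J$, commute with the splitting, and on $P$ they have norm $O(\sigma^{-1})$. So the factor $\exp(\ii\sum\varphi_jN_j)$ does not affect the statement, and we use the splitting of the chart. Then $\Theta=\Theta_Z+\sum_JN_jdz_j$, and $|dz_j|=O(y_j^{1/2})$. By Theorem \ref{splitting} for $V_J$, the part of $\Theta_Z$ lowering $l$ by $c\geq1$ has Hodge norm $O(r_Z^{c-1})$. This gives the bound for $\Theta$.

For the bounds on $\psi$, let $J=\{1,\dots,e\}$. Keeping the point of $Z$ fixed, increase all $y_j$, $j\in J$, to $\max_i y_i$. The connection matrices in \eqref{frame} and the $N_j(s)$ are bounded, so the norm of $\exp(\sum z_jN_j)v$ changes at most by a power of $\rho/\sigma$, up to a constant. At the new point $s_1=\dots=s_{e-1}=1$ and $\tau=s_e^{-Y^e}\tau_Z$, where $\tau_Z$ is the rescaling operator of $V_J$ and $s_e^{-1}$ is comparable to $r/r_Z$. In the frame given by $\tau_Z$, the Deligne grading of $V_J$ is bounded. It is therefore conjugate to $Y^e$ by a bounded operator $1+u$, where $u$ lowers $M$. This operator and its inverse stay bounded after conjugation by $s_e^{-Y^e}$. So at the new point $\|\psi v\|$ is comparable to $\sum(r/r_Z)^lr_Z^l|v_l|=\sum r^l|v_l|$. \qed

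\section{The cohomology of tame forms.}\label{cohomology-section}

We need three more facts from \cite{Sa}. Let $H$ be pure of weight $w$. Then $H^i(X,H)$ has weights $\geq w+i$, and $H^i_c(X,H)$ has weights $\leq w+i$. Poincar\'e duality respects the mixed Hodge structures. The Hodge filtration comes from the logarithmic de Rham complex of Deligne's extension, whose Hodge spectral sequence degenerates at $E_1$. In this section $H^i(X,H)$ carries Saito's mixed Hodge structure.

\subsection{Complexes at infinity.}

The induction requires parameters $\lambda=(\lambda_1,\lambda_2,\dots)$, which range over a finite, possibly empty, product of copies of $[1,\infty)$. The sign $\lesssim$ now allows a factor $(\rho(1+|\lambda|))^\varepsilon$. A {\em family} is a form depending smoothly on $\lambda$ such that, for one $N$, its coefficients and all their iterated derivatives along the Poincar\'e fields and the $\lambda_j\partial/\partial\lambda_j$ are $\lesssim\rho^N$. A {\em rate} is a function
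$$\mu(r,\lambda)=r^a(1+r/\lambda_1)^b,\qquad a,b\in{\mathbb Z},\ b\geq0,$$
with $b=0$ if there are no parameters.

If a family is $\lesssim$ a rate, then so are all these derivatives of it. This follows from the interpolation inequality $\|f\|_{C^j}\leq C\|f\|_{C^0}^{1-j/m}\|f\|_{C^m}^{j/m}$ on unit boxes for our fields, with $m$ large. The same applies to the other bounds below, all of which vary by bounded factors on such boxes.

Let $\sigma$ be obtained from the $y_j$ by the operations $\sigma'+\sigma''$ and $(\sigma'^{-1}+\sigma''^{-1})^{-1}$. These are smooth substitutes for $\max$ and $\min$, and $|d\sigma|=O(\sigma^{1/2})$. We define $\lesssim_\sigma$ as in Subsection \ref{stratum-sub}. A family is {\em $\sigma$-negligible} if, for one $N$, it is $\lesssim\sigma^{-c}\rho^N$ for all $c$. Put
$$L^i_\sigma(V;\mu)=\frac{\{\text{families }\omega:\ \|\omega\|\lesssim_\sigma\mu r^{-i},\ \|d\omega\|\lesssim_\sigma\mu r^{-i-1}\}}{\{\sigma\text{-negligible families}\}}.$$
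This depends only on the order of magnitude of $\sigma$. Without parameters, the complexes $W_mL_\sigma(V)=L_\sigma(V;r^m)$ filter the quotient $L_\sigma(V)$ of $A(V)$ by the negligible forms. For $\sigma=\sum y_j$ we omit the subscript and call negligible families {\em rapid}. If $D$ is empty, all families are rapid and $L=0$.

\begin{lem}\label{poincare}
(a) $(A(V),F)$ computes the filtered hypercohomology of the logarithmic de Rham complex.

(b) Let $D'$ be a union of components of $D$, and $\sigma$ the sum of their $y_j$. Then $L_\sigma(V)$ computes $H^\bullet(D',Rj_*V_\CC)$, where $j:X\to\bX$. The rapid forms compute $H^\bullet_c(X,V_\CC)$.
\end{lem}

\pf Moderate forms make fine sheaves on $\bX$, and moderate holomorphic functions extend across $D$. So (a) reduces to the $\bar\partial$-lemma. The usual induction on the variables applies, once we have a linear solution operator in one variable $z=x+\ii y$ which preserves moderate functions. Write $f=f_0+f_1$, where $f_0$ is the average over $x$. For $f_0$, integrate in $y$. Since all $(y\partial/\partial x)^cf$ are $O(\rho^N)$, the function $f_1$ and its derivatives decrease faster than any power of $y$. After a cutoff in $y$, invert $\bar\partial$ on $f_1$ by the Fourier transform on the cylinder. This is possible because its symbol is bounded away from $0$ on the nonzero modes.

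In (b), the sheaf of negligible forms is fine and equals the sheaf of moderate forms outside $D'$. At a point of $D_j\subset D'$ its stalk is contracted by integration from $y_j=\infty$. \qed

\vskip .2cm

Let $S^\bullet(\mu)$ be the de Rham complex, in the variable $r\geq1$, of the forms $f+f'\,dr/r$ such that $f(r,\lambda)$, $f'(r,\lambda)$ and all their logarithmic derivatives $(r\partial_r)^c(\lambda\partial_\lambda)^{c'}$ are $\lesssim\mu$. Without parameters, $S^\bullet(r^a)$ has cohomology $\CC$ in degree $0$ for $a\geq0$, and is acyclic for $a<0$.

Consider a system of complexes $K(\mu)$, such as $L_\sigma(V;\mu)$, with the associated filtered complex $K$. We call it {\em good} if $K$ is a mixed Hodge complex and the multiplication
\be\label{good}
\sum_mF^pW_mK\otimes S^\bullet(\mu r^{-m})\lra F^pK(\mu)
\ee
is a quasi-isomorphism for all $p,\mu$. With the evident abbreviations, the source is the cokernel of the injective difference map $\bigoplus W_m\otimes S_{m+1}\to\bigoplus W_m\otimes S_m$. So it is exact in $K$ and preserves filtered quasi-isomorphisms.

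It follows that if two terms of a short sequence, exact on all $F^pK(\mu)$, are good, then so is the third. Further, choose cocycles $e_b\in F^{p_b}W_{m_b}K$ whose classes form a basis splitting $F$ and $W$. Then the source of \eqref{good} can be replaced by
\be\label{model}
\bigoplus_{p_b\geq p}S^\bullet(\mu r^{-m_b})\,e_b .
\ee

\subsection{The inductive statements.}

\begin{prop}\label{link}
The system $L_\sigma(V)$ is good for all $\sigma$ and all admissible $V$. For pure $H$, the spaces $L^i(H;\mu)$ are positive.
\end{prop}

\begin{prop}\label{global}
Let $H$ be pure of weight $w$, and let $\mu$ be a rate with $a\geq0$.

(1) Each class in $F^pW_mH^i(X,H)$ has a closed representative in $F^pW_mA^i(H)$.

(2) Let $\omega$ be a closed family of $i$-forms with $|\omega|\lesssim\mu$. In a basis of $H^i(X,H)$ splitting $W$, the coordinates of $[\omega]$ of weight $m$ are $\lesssim\mu(r,\lambda)r^{w+i-m}$, uniformly in the number $r\geq1$.

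(3) If such an $\omega$ is exact and lies in $F^p$, then $\omega=d\eta$ for a family $\eta$ in $F^p$ with $|\eta|\lesssim r\mu$.

(4) In each degree, the space of closed families with $|\omega|\lesssim\mu$ is positive. So is the space of families with $|\eta|\lesssim r\mu$, $|d\eta|\lesssim\mu$.
\end{prop}

Proposition \ref{global} implies Theorem \ref{cohomology}. For pure $H$, take no parameters and $\mu=r^{m-w-i}$. Parts (1)--(3) say that $H^i(F^pW_mA(H))=F^pW_mH^i(X,H)$, both sides being zero if $m<w+i$. Part (4) gives positivity. The mixed case follows by \eqref{exact}.

We prove the two propositions together, by induction on $n$. Proposition \ref{link} is trivial for $n=0$.

\subsection{From the strata to the boundary.}

Here we prove Proposition \ref{link} in dimension $n$, assuming Proposition \ref{global} in smaller dimensions.

\vskip .2cm

\noindent {\sl Step 1: reduction to one stratum.} The sequence
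$$0\to L_{\max(\sigma,\sigma')}\to L_\sigma\oplus L_{\sigma'}\to L_{\min(\sigma,\sigma')}\to0$$
is exact on every $F^pL(V;\mu)$. Indeed, the bounds for $\sigma$ and $\sigma'$ together are equivalent to the bound for the maximum. A family satisfying the bounds for the minimum is split by a cutoff $\chi(\sigma/\sigma')$. Its differential is $O(\sigma^{-1/2})$ and is supported where $\sigma$ and $\sigma'$ are comparable. The same two remarks apply to negligible families.

Every $\sigma$ is comparable to a maximum of functions $\sigma_J$, and $\min(\sigma_J,\sigma_{J'})$ is comparable to $\sigma_{J\cup J'}$. By induction on the number of terms in the maximum, it suffices to prove goodness for $\sigma=\sigma_J$. We use the notation of Subsection \ref{stratum-sub}.

\vskip .2cm

\noindent {\sl Step 2: constant terms.} A moderate function differs from its average over the $x_j$, $j\in J$, by a negligible one. A change of the local projection to $D_J$, or of the extension of a frame from $D_J$, produces errors $O(\max_J|q_j|\,\rho^N)$, which are negligible too. So, modulo negligible families, we can globally write a family as a polynomial in
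$$\eta_j=\ii\partial y_j,\qquad dy_j/y_j\qquad(j\in J),$$
whose coefficients are $V_J$-valued forms on $Z$ depending moderately on $(y_j)\in[1,\infty)^J$. We identify $V_J$ with $P$ by $\psi$. This description splits $F$, with $\eta_j$ in $F^1$. By Proposition \ref{stratum}, it also splits the norm, up to powers of $\rho/\sigma$.

Filter first by $M$, and then by the number of factors $\eta_j$. This is a real filtration by subcomplexes, as $\bar\eta_j=\eta_j-\ii dy_j$. The terms of the differential which lower it are given by $\Theta$ and by the smooth $(1,1)$-forms $d\eta_j$. They are operators of norm $\lesssim_\sigma r^{-1}$, so they do not affect the condition on $d\omega$. Hence $F^pL_\sigma(V;\mu)$ is, as a graded space, the direct sum of the corresponding spaces for the quotients.

Each quotient is a sum of systems $K_{P_l(-c)}[-c]$, where $c$ counts the factors $\eta_j$. Here, for a variation $Q$ on $Z$ which is pure of weight $l$, the system $K_Q$ consists of the $Q$-valued forms on $[1,\infty)^J\times Z$, modulo the negligible ones. The bound defining $K_Q(\mu)$ says that each coefficient of a monomial in the $dy_j/y_j$, of degree $i$ on $Z$, has Hodge norm $\lesssim_\sigma\mu r^{-l-i}$. It is imposed on $\omega$ and on $d_Z\omega$. For the derivatives in the $y_j$ it is then automatic.

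\vskip .2cm

\noindent {\sl Step 3: $K_Q$ is good.} The negligible subcomplex is contracted, compatibly with $F$, by integration from infinity along the simultaneous dilation of the $y_j$. So we may omit the quotient. Fix $j_0\in J$ and put $R=y_{j_0}^{1/2}$. The straight homotopy onto the diagonal $y_j=y_{j_0}$, in the coordinates $\log y_j$, changes our bounds only by powers of $\rho/\sigma$ and by $\log\rho$. So $K_Q(\mu)$ is $F$-filtered quasi-isomorphic to the total complex of
$$R\,\partial/\partial R:\ \Ec(Q;\mu)\lra\Ec(Q;\mu).$$
Here $\Ec^i(Q;\mu)$ consists of the $i$-forms $\omega(R,\lambda)$ on $Z$ such that, for some $N$,
\be\label{E}
|\omega|,\ R\,|d_Z\omega|\ \lesssim\ \mu(R,\lambda)R^{-l-i}(1+r_Z/R)^N .
\ee
After division by $\mu(R,\lambda)R^{-l-i}$, such an $\omega$ is a family on $Z$ with parameters $(R,\lambda)$, bounded by the rate $(1+r_Z/R)^N$.

Apply Proposition \ref{global} on $Z$. By (1), choose closed forms $e_b\in F^{p_b}W_{m_b}A(Q)$ representing a basis which splits $F$ and $W$. They define a map
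$$\bigoplus_{p_b\geq p}S^0(\mu R^{-m_b})\,e_b\lra F^p\Ec(Q;\mu),$$
which is clearly injective on cohomology. Let $\omega$ be a closed element of the target. By (2), evaluated at $r_Z=R$, its class is that of an element of the source. Subtract this element. By (3), the remainder has a primitive in $F^p$ at the cost of a factor $r_Z\leq R(1+r_Z/R)$, which is what \eqref{E} allows in degree $i-1$. So the map is a quasi-isomorphism.

Now include $R\,\partial/\partial R$. Taking $\mu=r^m$, we see that $K_Q$ is a mixed Hodge complex with cohomology $H^\bullet(Z,Q)$. For general $\mu$ we get the quasi-isomorphism from \eqref{model}, but with functions of $R$ in place of functions of $r$. The two maps are homotopic, by $f'dr/r\mapsto\int_R^rf'\,dr/r$, which satisfies the required $\lesssim_\sigma$ bounds. Thus $K_Q$ is good, and so is $L_\sigma(V)$.

\vskip .2cm

\noindent {\sl Step 4: positivity.} First, $\Ec^i(Q;\mu)$ is positive. Indeed, normalize $\omega$ so that $|\omega|$ and $R|d\omega|$ are $\lesssim\mu'=(1+r_Z/R)^N$. By (3), $R\,d\omega=d\eta$ with $|\eta|\lesssim r_Z\mu'$. Apply (4) to $\eta$ and to the closed family $\omega-\eta/R$. The resulting pieces of $\omega$ satisfy \eqref{E} with $N+1$ in place of $N$.

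Now let $V=H$ be pure of weight $w$. There is a moderate partition of unity $\chi_j$ with $|d\chi_j|=O(r^{-1})$ and with $y_j$ comparable to $\rho$ on the support of $\chi_j$. So it suffices to prove that $L^i_\sigma(H;\mu)$ is positive for $\sigma=y_j$. By Step 2, $\psi$ presents this space as a quotient of a sum of spaces $\Ec(P_l;\cdot)$, multiplied by monomials in $\eta_j$ and $dy_j/y_j$. However, $\psi$ does not respect $\bF$, and we have to correct it.

Let $\pi^p$ be the projector onto the first Hodge index $p$, in $H$ or in $P$. Put
$$\phi=\sum_p\pi^p\psi\pi^p,\qquad G=\overline\psi{}^{-1}\psi,\qquad u=\psi^{-1}\phi,\qquad u'=\overline\psi{}^{-1}\phi=Gu .$$
Since $\psi$ respects $F$, the inverse of $\phi$ is $\sum\pi^p\psi^{-1}\pi^p$. All these maps and their inverses are $\lesssim_\sigma1$. Call a $1$-form {\em small} if its norm is $\lesssim_\sigma r^{-1}$. We claim that $d_Pu$ is small.

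By Proposition \ref{stratum} and its conjugate, $d_PG$ is small. As $\Ec^0$ is positive, the same holds for each Hodge component of $G$. Let $\kappa$ be one of the four parts $\partial,\bar\partial,\theta,\bar\theta$ of the connection in $\End P$. It is a derivation which shifts the first Hodge index by $c=0,0,-1,1$ respectively. We have just seen that $\kappa G$ is small. Hence so is
$$\overline\psi\,\kappa(u')-\psi\,\kappa(u)=\overline\psi\,\kappa(G)\,u .$$
Now $u-1$ strictly raises the first index, and $u'\pi^p$ takes values in $\bF^{w-p}P$ for all $p$. Therefore $\psi\kappa(u)\pi^p$ takes values in $F^{p+c+1}H$, while $\overline\psi\kappa(u')\pi^p$ takes values in $\bF^{w-p-c}H$. These subspaces are orthogonal, so both terms are small. This proves the claim.

Consequently $u$ and $u^{-1}$ preserve $\bigoplus_l\Ec(P_l;\cdot)$, and we may replace $\psi$ by $\phi$ in the presentation above. The map $\phi$ takes $P_l^{p,l-p}$ into $H^{p,w-p}$, so on forms it takes $F^p\cap\bF^{l-p}$ into $F^p\cap\bF^{w-p}$. Multiplication by scalar forms preserves the latter space. This proves positivity. \qed

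\subsection{From the boundary to the variety.}

Here we deduce Proposition \ref{global} from Proposition \ref{link} in the same dimension. By Lemma \ref{poincare} there is an exact sequence
$$H^i_c(X,H)\lra H^i(X,H)\buildrel\res\over\lra H^i(L(H))\buildrel\delta\over\lra H^{i+1}_c(X,H).$$
We must first compare the weights defined by growth on the third term with Saito's weights on the others.

\begin{lem}\label{res}
The map $\res$ is a morphism of mixed Hodge structures.
\end{lem}

\pf Let $U\subset X$ be open and $V\in\VMHS(U)$. For a compactification $\overline U\to\bX$, let $\sigma$ be the sum of the $y_j$ over the boundary components lying above $D$. It is comparable to the pullback of $\rho$. Let $L_X(U,V)$ be the direct limit of the $L_\sigma(V)$ over such compactifications. The transition maps respect $W$, since in a bound $\lesssim_\sigma$ every power of $r$ can be replaced by the same power of $\sigma^{1/2}$.

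By Proposition \ref{link}, Lemma \ref{poincare}(b) and proper base change, $L_X(U,V)$ is a mixed Hodge complex with cohomology $H^\bullet(D,Rj_*V_\CC)$, where $j:U\to\bX$. Hence the presheaf $U\mapsto\Path(W_0L_X(U,V))$ satisfies Mayer-Vietoris. It receives a map from $\Hom_{\Pc(U)}(\RR(0),V)$.

The functors \eqref{zigzag} exist for $\Cc=\Pc$, because their construction needs only \eqref{exact}. Pass to Godement complexes, and use the identification of $\Gc(X)$ with Saito's category from Subsection \ref{zariski-sub}. For $V\in\VMHS(X)$ we get a map
$$\Hom_{\Dsm(X)}(\RR(0),V[i])\lra H^i\bigl(\Path(W_0L(V))\bigr).$$
It lies over $\res:H^i(X,V)\to H^i(L(V))$. Indeed, evaluation at $t_1=t_2=-1/2$ is a DG functor from $\Pc(U)$ to local systems with their de Rham complexes of morphisms, and it extends the forgetful functor. By \eqref{absolute}, $\res$ therefore takes real Hodge classes of type $(0,0)$ to such classes. Apply this to $V=H\otimes H^i(X,H)^\vee$ and to the class of the identity. \qed

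\vskip .2cm

\noindent {\sl Proof of (1).} By Lemma \ref{poincare}(a), the class has a closed representative $\omega\in F^pA(H)$. By Lemma \ref{res}, its restriction has a representative $e\in F^pW_mL(H)$. Since $L(H)$ is a mixed Hodge complex, $\omega-e=d\eta$ in $L(H)$ for some $\eta\in F^pA(H)$. Then $\|\omega-d\eta\|\lesssim r^{m-i}$. If the class is nonzero, then $m\geq w+i$, and $\omega-d\eta$ is $m$-bounded. \qed

\begin{lem}\label{semipure}
In degree $i$, the kernel of $\res$ has weight $w+i$, and its cokernel has weights $\leq w+i+1$.
\end{lem}

\pf The kernel is the image of $H^i_c$. For the cokernel it suffices to show that $\delta$ is a morphism of mixed Hodge structures. Let $e\in A^i(H)$ with $de$ rapid. The class $\delta[e]$ pairs with a closed form $e'\in A^{2n-1-i}(H^\vee)$ to give $\int_Xd(e\wedge e')$. This vanishes if $e\in F^p$ and $e'\in F^{n-p+1}$, so $\delta$ respects $F$.

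Suppose that $e$ represents an element of $W_mL(H)$ and that $e'\in W_{2n-1-m}A(H^\vee)$. Then $|e\wedge e'|\lesssim1$. A cutoff $\chi(\rho/T)$ has differential $O(T^{-1/2})$, and the $g$-volume of $\{\rho\leq2T\}$ is $O((\log T)^n)$. By Stokes' formula the integral vanishes. By (1), $\delta[e]$ thus annihilates $W_{2n-1-m}H^{2n-1-i}(X,H^\vee)$, so it lies in $W_m$. \qed

\vskip .2cm

\noindent {\sl Proof of (2).} Lift the cocycles $e_b$ of \eqref{model} for $L(H)$ to forms in $F^{p_b}A(H)$. Then $de_b$ is rapid and $|e_b|\lesssim r^{m_b-w-\deg e_b}$. Let $\omega\in F^p$ be a closed family with $|\omega|\lesssim\mu$. Goodness for the rate $\mu r^{w+i}$ gives
\be\label{expansion}
\omega=\sum_{\deg e_b=i}f_b(\lambda)e_b+\sum_{\deg e_b=i-1}f'_b(r,\lambda)\frac{dr}{r}\wedge e_b+d\eta+\omega_1 .
\ee
Here $p_b\geq p$, the families $\eta,\omega_1$ lie in $F^p$, the family $\omega_1$ is rapid, and
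$$|\eta|\lesssim r\mu,\qquad |f_b|,\ |f'_b|\lesssim\mu_b:=\mu r^{w+i-m_b}.$$
The $f_b$ are the coordinates of $\res[\omega]$. By Lemmas \ref{res} and \ref{semipure}, a coordinate of $[\omega]$ of weight $m>w+i$ is a fixed linear combination of the $f_b$ with $m_b\geq m$. This gives the bound. A coordinate of weight $w+i$ is a period over a compact cycle, so it is $\lesssim1\leq\mu$. \qed

\vskip .2cm

\noindent {\sl Proof of (3).} Now all the $f_b$ in \eqref{expansion} vanish. Up to constant factors, $\mu_b$ has one of three shapes as a function of $r$. It is nondecreasing; or it decreases up to $r=\lambda_1$ and is nondecreasing afterwards; or it decreases at least like $r^{-1}$ throughout. Take $r_0=1$, $\lambda_1$ or $\infty$ accordingly. Then
$$\varphi_b=\int_{r_0}^rf'_b\,\frac{dr}{r}$$
satisfies $|\varphi_b|\lesssim\mu_b$, so $|\varphi_be_b|\lesssim r\mu$, and $\varphi_b\,de_b$ is rapid. Subtracting $d(\eta+\sum\varphi_be_b)$, we may assume that $\omega$ is rapid.

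Let $B_2$ be the Fr\'echet space of closed rapid $i$-forms in $F^p$ whose class in $H^i(X,H)$ is zero. Let $B_1$ be the direct sum of the space of rapid $(i-1)$-forms in $F^p$ and of the span of the $e_b$ of degree $i-1$ with $p_b\geq p$ and $m_b\leq w+i$. We claim that $d:B_1\to B_2$ is onto. By degeneration, a form in $B_2$ has a primitive in $F^pA(H)$, which defines a class in $F^pH^{i-1}(L(H))$. By Lemma \ref{semipure}, after adding a closed form in $F^p$ this class lies in $F^pW_{w+i}$. After adding an exact form, the primitive lies in $B_1$.

The functions of $\lambda$ which are $\lesssim1$ with all their derivatives $(\lambda\partial_\lambda)^c$ form a nuclear Fr\'echet space. The families with values in $B_j$ form its completed tensor product with $B_j$, and this product preserves surjections of Fr\'echet spaces \cite{Tr}. So $\omega$ has a primitive which is a family with values in $B_1$. Its norm is $\lesssim r\leq r\mu$. \qed

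\vskip .2cm

\noindent {\sl Proof of (4).} The second space in (4) is the preimage of one of the spaces $L^j(H;\cdot)$. Rapid families are closed under taking Hodge components, so this space is positive by Proposition \ref{link}.

For the first space, take a class in $I^{p,q}\subset H^i(X,H_\CC)$, and put $m=p+q$. Deligne's formula
$$I^{p,q}=F^p\cap W_m\cap\Bigl(\bF^q\cap W_m+\sum_{j\geq1}\bF^{q-j}\cap W_{m-j-1}\Bigr)$$
shows that it lies in $F^p\cap\bF^{w-p}$, since all the weights are $\geq w$. By (1), it has closed representatives $e\in F^pW_m$ and $e'\in\bF^{w-p}W_m$. By (3), $e-e'=d\eta$ with $\eta\in W_mA^{i-1}(H)$. By the positivity just proved, $\eta=\eta_1+\eta_2$ with $\eta_1\in F^pW_m$ and $\eta_2\in\bF^{w-p}W_m$. So $e-d\eta_1=e'+d\eta_2$ represents the class in $F^p\cap\bF^{w-p}\cap W_m$.

Choose such representatives $\tilde e_b$ for a basis. By (2) and (3), a closed family with $|\omega|\lesssim\mu$ can be written as $\sum c_b(\lambda)\tilde e_b+d\eta$, with all terms $\lesssim\mu$ and $|\eta|\lesssim r\mu$. Decomposing $\eta$ in the second space of (4) gives the required decomposition of $\omega$. \qed

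\vskip .2cm

This completes the induction, and with it the proofs of Theorems \ref{cohomology} and \ref{main}.

\end{document}
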